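\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The exact rate for linear functions]{The exact rate of normal approximation for linear functions on the orthogonal and unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\begin{center}{\sc Abstract}\end{center}
{\small For $M$ Haar distributed on $\O_n$ and $\tr(AA^t)=n$, we find an asymptotic formula, uniform in $A$, for the total variation distance between $\tr(AM)$ and a standard normal variable. The distance has exact order
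$$\frac{\|AA^t-I\|_{HS}^2}{n^3}+\frac{2^n}{\sqrt n\,(n+2)!}.$$
For large $n$ it is maximal precisely when $A$ has rank one, and the maximum is $c_*/n+O(n^{-2})$ with $c_*\approx0.3501$. The same program is carried out on the unitary group. The proofs compare different matrices $A$ along the majorization order, using a decay estimate that comes from running a gradient flow for imaginary time.}
\end{quote}

\section{Introduction}
Take $M$ at random from Haar measure on the orthogonal group $\O_n$, fix a real $n\times n$ matrix $A$ with $\tr(AA^t)=n$, and put $W=\tr(AM)$. Let $Z$ be standard normal. The asymptotic normality of $W$ is due to D'Aristotile, Diaconis and Newman \cite{ADN}. Meckes \cite{Me} proved that $d_{TV}(W,Z)\le2\sqrt3/(n-1)$, and Fulman and R\"ollin \cite{FR} lowered the constant to $2\sqrt2$. Here we determine the distance for every $A$. Set
$$D_A=\frac{\|AA^t-I\|_{HS}^2}{n^3},\qquad \epsilon_n=\frac{e^4\,2^{n+1}}{\sqrt{2\pi n}\,(n+2)!}.$$
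Theorem \ref{orth} below shows that there are absolute constants $c,C>0$ with
\begin{equation}\label{intro1}
c\,(D_A+\epsilon_n)\le d_{TV}(W,Z)\le C\,(D_A+\epsilon_n)
\end{equation}
for all $n\ge2$ and all $A$. It also gives an explicit formula for the distance with relative error $O(n^{-1/2})$, uniformly in $A$. For large $n$ the worst matrices are exactly those of rank one, and
\begin{equation}\label{intro2}
\max_A d_{TV}(W,Z)=\frac{c_*}{n}+O(n^{-2}),\qquad c_*=\tfrac18\E|Z^4-6Z^2+3|\approx0.3501.
\end{equation}

Two special cases have a long history. When $A$ has rank one, $W$ is a coordinate of a uniform point on $\sqrt nS^{n-1}$, and Diaconis and Freedman \cite{DF} showed that the distance has order $1/n$. The constant in this case can be read off from the explicit density. The content of \eqref{intro2} is that no other matrix does worse.

When $A=I$, convergence is far faster, as Stein \cite{St} and Johansson \cite{Jo} discovered. Courteaut, Johansson and Lambert \cite{CJL} showed that on each connected component of $\O_n$ the distance is $(n!)^{-1/2}$ up to polynomial factors. On the whole group the leading errors of the two components cancel, and we obtain $d_{TV}(\tr M,Z)\sim2\epsilon_n/\pi$. For the complex trace of a unitary matrix, the bounds of \cite{CJL} were recently sharpened to an exact asymptotic by Irfan \cite{Ir}. Our treatment of the case $A=I$ starts from Fredholm determinants, as these two papers do.

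The closest earlier work on general $A$ is that of Keating, Mezzadri and Singphu \cite{KMS} on the unitary group $\U_n$. Using moments and cumulants, they proved a total variation bound $O(n^{-2+b+\varepsilon})$ for $\Re\tr(AM)$ when $\|A\|_{op}^2=O(n^b)$ and $0\le b<1$. Theorem \ref{unit} is the unitary version of \eqref{intro1} and \eqref{intro2}. Since $D_A\le\|A\|_{op}^2/n^2$, it removes the $\varepsilon$ and the restriction $b<1$ from their bound, and it gives the true rate, which can be much smaller. Corollary \ref{complex} treats the complex variable $\tr(AM)$, for which Chatterjee and Meckes \cite{CM} gave a Wasserstein bound of order $1/n$.

The fourth cumulant of $W$ is asymptotic to $-6D_A$, so the first term in \eqref{intro1} is what an Edgeworth expansion would suggest. The difficulty is that $D_A$ can be smaller than any power of $n$, so the errors must be small \emph{relative} to $D_A$. We achieve this by differentiating the law of $W$ as two singular values of $A$ move toward each other. The same device is classical for weighted sums of independent signs; see Eaton \cite{Ea}.

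We do not compute the constants $c,C$, or the dimension from which rank one is extremal. Some threshold is necessary, because the extremal statement is false for $n=3$.

\medskip
{\bf Notation and Conventions.}
We use $d_{TV}(X,Y)=\sup_B|\P(X\in B)-\P(Y\in B)|$, which is half the $L^1$ distance between the densities when these exist. The letters $c,C,n_0$ and the constants in $O(\cdot)$ are absolute, and may change from line to line. The standard normal density is $\varphi$, and
$$H_4(x)=x^4-6x^2+3,\qquad g_n(x)=\pi^{-1/2}e^{-x^2/4}\cos\big(\sqrt{2n+2}\,x\big).$$
With $\hat g(t)=\int e^{itx}g(x)\,dx$, the transform of $H_4\varphi$ is $t^4e^{-t^2/2}$. The transform of $g_n$ is $e^{-(t-\omega)^2}+e^{-(t+\omega)^2}$, where $\omega=\sqrt{2n+2}$. We write $B\prec A$ if the vector of squared singular values of $B$ is majorized by that of $A$. Every normalized $A$ satisfies $I\prec A\prec\sqrt n\oplus{\bf0}$.

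For a function $f$ of a real variable $t$, the notation $f=\Sc(\alpha)$ means that for each $k$ there are $C_k,n_k$ such that
$$|f^{(j)}(t)|\le C_k\,\alpha\,(1+|t|)^{-k}\qquad(0\le j\le k,\ n\ge n_k,\ t\in\R).$$
Here $C_k,n_k$ do not depend on $A$ or on matrix indices, but may depend on the degree of a monomial under consideration. Multiplication by $t$ preserves such an estimate.

\section{An abstract decay theorem}
Let $G$ be a closed subgroup of $\O_N$ with Lie algebra $\mathfrak g$, and let $M$ be Haar distributed on $G$. For $K\in\mathfrak g$ write $X_Kf(M)=\frac{d}{du}f(Me^{uK})|_{u=0}$, so that $\E X_Kf=0$. Given a real $N\times N$ matrix $A$ with $\tr(AA^t)=n$, define
$$W=\tr(AM),\qquad V=\frac{A^t-MAM}{n},\qquad \Gamma=1-\frac{\tr((AM)^2)}{n},$$
and let $R=n/\|A\|_{op}$, so that $R^2\ge n$. We regard $V$ as a vector field, and $Vf$ is the derivative of $f$ along it. In particular $VW=\Gamma$.

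\begin{thm}\label{decay}
Assume the following.
\begin{enumerate}
\item $V$ is tangent to $G$, and for some $\lambda\in[\frac12,1]$ we have $\E[Vf]=\lambda\E[Wf]$ for all smooth $f$.
\item There are mutually orthogonal $K_\alpha\in\mathfrak g$ with $\|K_\alpha\|_{HS}^2=2$ such that $\sum_\alpha X_{K_\alpha}^2\Gamma\ge n(1-3\Gamma)$.
\end{enumerate}
Let $\ell_j=\tr(B_jM)$ for $1\le j\le d$, where $d\ge0$ and the $B_j$ are complex matrices with $\|B_j\|_{HS}^2\le n$. Then for $t\in\R$ and $0<k\le R^2/32$,
$$\big|\E[\ell_1\cdots\ell_d\,e^{itW}]\big|\le\left(1+\frac{\min(t^2,R|t|)}{320k}\right)^{-k}\prod_{j=1}^d\big(\|\ell_j\|_{L^{2d}}+|t|\big).$$
Moreover, each moment of $W$ is bounded by a constant depending only on its order.
\end{thm}

{\bf Remark:} Condition (1) is the infinitesimal symmetry behind the Stein identities of \cite{Me,FR}. Bounding the characteristic function of a random matrix statistic by a change of variables is an idea of Johansson (see \cite{Jo,CJL}), who applied it to eigenvalues. Here $W$ is not a class function, and the change of variables takes place on the group.

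\begin{proof}
Put $Y=AM$. Then $\|Y-Y^t\|_{HS}^2=2n\Gamma$ and $V=M(Y^t-Y)/n$. Hence $0\le\Gamma\le2$ and $\|V\|_{HS}^2=2\Gamma/n$. Condition (1) with $f=W^{2j-1}$ gives $\E W^{2j}\le4(2j-1)\E W^{2j-2}$, which proves the last assertion.

We first show that $\Gamma$ is rarely small. Since $X_K\Gamma=-\frac1n\tr\big((Y^2-(Y^t)^2)K\big)$, Bessel's inequality gives
$$\sum_\alpha(X_{K_\alpha}\Gamma)^2\le\frac{2}{n^2}\big(2\|A\|_{op}\|Y-Y^t\|_{HS}\big)^2=\frac{16n\Gamma}{R^2}.$$
Let $L(u)=\E e^{-u\Gamma}$ for $u\ge0$. The identity $\sum_\alpha\E X_{K_\alpha}^2e^{-u\Gamma}=0$ and condition (2) yield $L\le-(3+16u/R^2)L'$. Therefore
\begin{equation}\label{laplace}
L(u)\le\left(1+\frac{16u}{3R^2}\right)^{-R^2/16}.
\end{equation}

Next solve $\dot M_\tau=V(M_\tau)$, $M_0=M$, for complex $\tau$. On complex matrices of operator norm at most $2$ we have $\|V\|_{op}\le5/R$. The solution is thus holomorphic in $|\tau|<R/5$, with $\|M_\tau\|_{op}\le2$, and it lies in $G$ for real $\tau$. Write $V_\tau=V(M_\tau)$ and $W_\tau=\tr(AM_\tau)$. From $\dot V_\tau=-(V_\tau AM_\tau+M_\tau AV_\tau)/n$ and Gronwall's inequality,
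$$\|V_\tau-V_0\|_{HS}\le(e^{4|\tau|/R}-1)\|V_0\|_{HS}\le\tfrac15\|V_0\|_{HS}\qquad(|\tau|\le R/25).$$
The identity $\dot W_\tau=\frac n2\tr(V_\tau V_\tau^t)$ holds for real $\tau$, and so for complex $\tau$. It follows that $|\dot W_\tau-\Gamma|\le\Gamma/2$ for $|\tau|\le R/25$, where $\Gamma=\Gamma(M)$. Consequently, for $0\le\eta\le R/25$,
\begin{equation}\label{flow}
\tfrac12\eta\Gamma\le\Im W_{i\eta}\le\tfrac32\eta\Gamma,\qquad|\ell_j(M_{i\eta})-\ell_j(M)|\le\tfrac65\eta\sqrt{2\Gamma}\le3\eta.
\end{equation}

Finally, let $F=\ell_1\cdots\ell_de^{itW}$ and
$$h_\tau(M)=F(M_\tau)\exp\Big(-\lambda\int_0^\tau W_s\,ds\Big).$$
For real $\tau$ the flow property gives $\partial_\tau h_\tau=Vh_\tau-\lambda Wh_\tau$, so $\E h_\tau=\E F$ by (1). By analyticity this holds for all $|\tau|<R/5$. After conjugating if necessary, assume $t\ge0$, and take $\tau=i\eta$ with $\eta=\min(t/3,R/25)$. By \eqref{flow},
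$$|h_{i\eta}|\le e^{-t\eta\Gamma/2+3\eta^2\Gamma/4}\prod_j(|\ell_j|+3\eta)\le e^{-t\eta\Gamma/4}\prod_j(|\ell_j|+t).$$
H\"older's inequality bounds $|\E F|$ by $L(t\eta/2)^{1/2}\prod_j(\|\ell_j\|_{L^{2d}}+t)$. Since $\frac83t\eta\ge\frac1{10}\min(t^2,Rt)$, inequality \eqref{laplace} gives the theorem for $k=R^2/32$. Smaller $k$ follow because $(1+x/k)^{-k}$ decreases in $k$.
\end{proof}

To return from characteristic functions to densities we use
\begin{equation}\label{L1}
\|g\|_1\le\sqrt\pi\,\big\|(1+x^2)^{1/2}g\big\|_2\le\|\hat g\|_2+\|\hat g'\|_2,
\end{equation}
which follows from the Cauchy--Schwarz inequality and Plancherel's theorem. The next lemma will handle $A=I$ on both groups.

\begin{lemma}\label{bump}
Let $a\in\{1,2\}$ and $\gamma_n\ge n^{-3n}$. Let $\chi$ be the characteristic function of a bounded symmetric random variable. Suppose that for complex $|t|\le n/10$,
\begin{equation}\label{near}
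e^{t^2/2}\chi(t)-1=(-1)^n\gamma_nt^{2n+2}\Big(e^{at^2/n}+O\big(n^{-1}e^{3|t|^2/n}\big)\Big),
\end{equation}
and that for real $|t|\ge n/20$,
\begin{equation}\label{far}
|\chi(t)|+|\chi'(t)|\le C(1+|t|)\Big(1+\frac{|t|}{200n}\Big)^{-n^2/32}.
\end{equation}
Put $\delta_n=e^{2a}\gamma_n((2n+2)/e)^{n+1}$. Then for $n\ge n_0$ the variable has a density $p$, and
$$\|p-\varphi-(-1)^n\delta_ng_n\|_1\le C\delta_n/\sqrt n.$$
\end{lemma}

\begin{proof}
Let $\psi=(-1)^n(\chi-e^{-t^2/2})$ and $r=\psi-\delta_n\hat g_n$. Both are even and entire. Consider $t=\omega+u$ with $\Re t\ge0$, $|\Im t|\le1$ and $|t|\le n/10$. For $x\ge0$,
$$x^{\omega^2}e^{-x^2/2}\le(\omega^2/e)^{n+1}e^{-(x-\omega)^2/2}.$$
Taking $x=|t|$ and using \eqref{near} gives $|\psi(t)|\le C\delta_ne^{-|u|^2/4}$. For $|u|\le n^{1/6}$ we have
\begin{gather*}
\omega^2\log(1+u/\omega)-\omega u-u^2/2=-u^2+O(|u|^3/\sqrt n),\\
at^2/n=2a+O\big((1+|u|)/\sqrt n\big),
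\end{gather*}
so $\psi(t)=\delta_ne^{-u^2}\big(1+O((1+|u|^3)/\sqrt n)\big)$ there. Together these estimates show that $|r(t)|\le C\delta_nn^{-1/2}e^{-|u|^2/5}$. By evenness and Cauchy's estimate, $r$ and $r'$ have norm $O(\delta_n/\sqrt n)$ in $L^2[-n/20,n/20]$. On the rest of the line their $L^2$ norms are $O((1+\delta_n)e^{-cn^2})$ by \eqref{far}, and this is also $O(\delta_n/\sqrt n)$. Now apply \eqref{L1}.
\end{proof}

\section{The Orthogonal Group}
The two sources of error combine through the norm
$$\Psi(u,v)=\frac1{4\pi}\int_\R\int_0^{2\pi}\Big|\frac u4H_4(x)\varphi(x)+\frac{v}{\sqrt\pi}e^{-x^2/4}\cos\theta\Big|\,d\theta\,dx.$$
It is convex and even in each variable, and its values on the axes are $c_*|u|$ and $2|v|/\pi$. Hence for $u,v\ge0$,
\begin{equation}\label{Psi}
\max(c_*u,2v/\pi)\le\Psi(u,v)\le c_*u+2v/\pi.
\end{equation}

\begin{thm}\label{orth}
Let $M$ be Haar distributed on $\O_n$. For real $A$ with $\tr(AA^t)=n$, let $d(A)=d_{TV}(\tr(AM),Z)$. The following hold uniformly in $A$.
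\begin{enumerate}
\item For $n\ge n_0$, the variable $\tr(AM)$ has a density $p_A$, and
$$\Big\|p_A-\varphi+\frac{D_A}{4}H_4\varphi-(-1)^n\epsilon_ng_n\Big\|_1\le C\Big(\frac{D_A}{n}+\frac{\epsilon_n}{\sqrt n}\Big).$$
\item For all $n\ge2$ we have $c(D_A+\epsilon_n)\le d(A)\le C(D_A+\epsilon_n)$. As $n\to\infty$,
\begin{align*}
d(A)&=\big(1+O(n^{-1/2})\big)\Psi(D_A,\epsilon_n),\\
d(A)&=\big(1+O(n^{-1})\big)c_*D_A+O(\epsilon_n).
\end{align*}
\item There is an absolute constant $C_0$ such that if $n\ge n_0$, $B\prec A$ and $D_B\ge C_0\epsilon_n$, then
$$d(A)-d(B)\ge\frac{c_*}{2}(D_A-D_B).$$
\item For $n\ge n_0$, the maximum of $d(A)$ is attained exactly at the matrices of rank one, and it equals $c_*/n+O(n^{-2})$.
\end{enumerate}
\end{thm}

By (2) and \eqref{Psi}, both $d(I)$ and $\min_Ad(A)$ are asymptotic to $2\epsilon_n/\pi$.

Part (4) fails for $n=3$. A matrix of rank one then makes $W$ uniform on $[-\sqrt3,\sqrt3]$, which gives $d(A)=0.197\ldots$. On the other hand $\tr M=\pm(1+2\cos\theta)$, where $\theta$ has density $(1-\cos\theta)/\pi$ on $[0,\pi]$. The set $\{0.6\le|x|\le1\}$ has probability $0.466\ldots$ under this law and $0.231\ldots$ under the normal law, so $d(I)>0.23$. We do not know whether rank one is extremal for every $n\ge4$.

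The theorem rests on two propositions. Write $\chi_A(t)=\E e^{it\tr(AM)}$.

\begin{prop}\label{compare}
If $B\prec A$, then
$$\chi_A-\chi_B=-(D_A-D_B)\Big(\tfrac14t^4e^{-t^2/2}+\Sc(1/n)\Big).$$
\end{prop}

\begin{prop}\label{trace}
For $n\ge n_0$, $\|p_I-\varphi-(-1)^n\epsilon_ng_n\|_1\le C\epsilon_n/\sqrt n$.
\end{prop}

We begin by checking the hypotheses of Theorem \ref{decay}. Let $E_{kl}$ be the matrix units, $K_{kl}=E_{kl}-E_{lk}$, and $\partial_{kl}=\partial/\partial m_{kl}$. Summing $\E X_{K_{ql}}(m_{pl}f)=0$ over $l\ne q$ and using $MM^t=I$ gives
\begin{equation}\label{SD}
(n-1)\E[m_{pq}f]=\E[\partial_{pq}f]-\sum_{k,l}\E[m_{pl}m_{kq}\partial_{kl}f].
\end{equation}
This is the well-known Schwinger--Dyson equation for Haar measure; see for instance \cite{Ch}. Multiplying by $a_{qp}$ and summing gives condition (1) with $\lambda=1-1/n$. Tangency holds because $M^tV$ is antisymmetric. Also $\sum_{k<l}K_{kl}YK_{kl}=Y^t-(\tr Y)I$ for every matrix $Y$, and therefore
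$$\sum_{k<l}X_{K_{kl}}^2\Gamma=2(n-1)(1-\Gamma)-2+\frac{2W^2}{n}\ge n(1-3\Gamma)\qquad(n\ge4).$$
This is condition (2).

By the singular value decomposition and the invariance of Haar measure, we may write
$$W=\sum_ib_i\xi_{ii},\qquad\xi_{pq}=\sqrt n\,m_{pq},\qquad b_i\ge0,\qquad\sum_ib_i^2=1.$$
Put $\av{Q}=\E[Qe^{itW}]$. If $Q$ is a monomial in the $\xi_{pq}$, then
\begin{equation}\label{basic}
\av Q=\Sc(1).
\end{equation}
Indeed, each derivative in $t$ inserts a factor $iW$. The variables $\xi_{pq}$ and $W$ are normalized linear functions and so have bounded moments, and Theorem \ref{decay} applies with any $k\le n/32$.

Let $J(Q)$ be the set of rows in which $Q$ has odd total degree, and let $w(Q)=\prod_{i\in J(Q)}b_i$.

\begin{lemma}\label{mono}
Let $Q$ be a monomial of degree $d\ge1$.
\begin{enumerate}
\item $\av Q=\Sc(w(Q))$.
\item If $Q=\xi_{pq}P$ and $\xi_{pq}$ does not divide $P$, then
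$$\av Q=it\,b_p\delta_{pq}\av P+\Sc(w(Q)/n).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Changing the sign of row $i$ of $M$ shows that $\av Q$ is an odd function of $b_i$ for $i\in J(Q)$. Let $J_0=\{i\in J(Q):b_i^2\le1/(2d)\}$. The fundamental theorem of calculus in these variables gives
$$\av Q=\Big(\prod_{i\in J_0}it\,b_i\Big)\int_{[0,1]^{J_0}}\E\Big[Q\,e^{itW^{(r)}}\prod_{i\in J_0}\xi_{ii}\Big]\,dr,$$
where $W^{(r)}$ has $r_ib_i$ in place of $b_i$ for $i\in J_0$. The variance of $W^{(r)}$ lies in $[\frac12,1]$, so the integrand is $\Sc(1)$ by \eqref{basic} and a rescaling of $t$. Since $\prod_{i\in J_0}b_i\le(2d)^{d/2}w(Q)$, part (1) follows.

For (2), apply \eqref{SD} to $f=Pe^{itW}$. With derivatives now taken in the variables $\xi_{kl}$, and $Q_k=\xi_{pk}\xi_{kq}P$, the result is
\begin{equation}\label{rec}
(n-1)\av Q=n\,it\,b_p\delta_{pq}\av P-\sum_{k,l}\av{\xi_{pl}\xi_{kq}\partial_{kl}P}-it\sum_kb_k\av{Q_k}.
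\end{equation}
The first sum consists of $d-1$ monomials, counted with multiplicity, each with the same row degrees as $Q$. It is therefore $\Sc(w(Q))$. In the second sum, $b_kw(Q_k)$ equals $w(Q)$ if $k\in J(Q)$ and $b_k^2w(Q)$ otherwise. Thus
\begin{equation}\label{weights}
\sum_kb_kw(Q_k)\le(d+1)w(Q),
\end{equation}
and this sum is $\Sc(w(Q))$ too. Finally $b_pw(P)\le w(Q)$, so replacing $n/(n-1)$ by $1$ costs $\Sc(w(Q)/n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
Write $\chi=\chi_A$. Lemma \ref{mono} gives
$$\chi'=i\sum_pb_p\av{\xi_{pp}}=-t\chi+h,\qquad h=\Sc(1/n).$$
Hence $\chi(t)-e^{-t^2/2}=\int_0^te^{(u^2-t^2)/2}h(u)\,du$. Split this integral at $t/2$, and use the differential equation for the derivatives, to get $\chi=e^{-t^2/2}+\Sc(1/n)$. Two more applications of Lemma \ref{mono}(2) give
$$\av{\xi_{11}\xi_{22}}=b_1b_2\big(-t^2e^{-t^2/2}+\Sc(1/n)\big).$$

Now take $(p,q)=(2,1)$ and $P=\xi_{12}$ in \eqref{rec}:
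$$(n-1)\av{\xi_{12}\xi_{21}}=-\av{\xi_{11}\xi_{22}}-it\sum_kb_k\av{\xi_{2k}\xi_{k1}\xi_{12}}.$$
Every monomial in the last sum contains the off-diagonal entry $\xi_{12}$ exactly once. By Lemma \ref{mono}(2) and \eqref{weights}, the sum is $\Sc(b_1b_2/n)$. Therefore
\begin{equation}\label{cross}
\av{\xi_{12}\xi_{21}}=\frac{b_1b_2}{n}\big(t^2e^{-t^2/2}+\Sc(1/n)\big).
\end{equation}

This quantity governs the dependence of $\chi$ on the singular values. The identity $\E X_{K_{12}}(\xi_{12}e^{itW})=0$ reads
\begin{equation}\label{rot}
\av{\xi_{11}}=it\big(b_1\av{\xi_{12}^2}-b_2\av{\xi_{12}\xi_{21}}\big).
\end{equation}
The same holds with the indices $1$ and $2$ exchanged, and $\av{\xi_{12}^2}=\av{\xi_{21}^2}$ because $M^t$ is Haar distributed. Hence
$$b_2\av{\xi_{11}}-b_1\av{\xi_{22}}=it(b_1^2-b_2^2)\av{\xi_{12}\xi_{21}}.$$
Put $y_i=b_i^2$. For $b_i>0$ we have $\partial_{y_i}\chi=it\av{\xi_{ii}}/(2b_i)$. So for $y_1,y_2>0$,
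\begin{equation}\label{schur}
(\partial_{y_1}-\partial_{y_2})\chi=-\frac{t^2}{2}(y_1-y_2)\frac{\av{\xi_{12}\xi_{21}}}{b_1b_2}.
\end{equation}
On the other hand $D_A=n^{-1}\sum_iy_i^2-n^{-2}$, whose derivative in the same direction is $2(y_1-y_2)/n$. By \eqref{cross}, as two coordinates of $y$ move with their sum fixed,
$$d\chi=-\Big(\tfrac14t^4e^{-t^2/2}+\Sc(1/n)\Big)\,dD.$$
Since $B\prec A$, the vector $y$ of $B$ is reached from that of $A$, up to a permutation, by finitely many moves in which two coordinates approach each other with their sum fixed \cite[Chapter 2]{MO}. Along this path $D$ is monotone, so integration proves the proposition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trace}]
We verify the hypotheses of Lemma \ref{bump} with $a=2$ and $\gamma_n=1/((n+1)!\,(n+2)!)$. This suffices, because Stirling's formula then gives $\delta_n=\epsilon_n(1+O(1/n))$. Inequality \eqref{far} is Theorem \ref{decay} with $R=n$, $k=n^2/32$ and $d\le1$.

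For \eqref{near} we use the identities of Basor and Ehrhardt \cite{BE}, as recorded for the orthogonal groups in \cite[Section 1]{CJ}. Apply them to the symbol $e^{it(z+1/z)}$, include the deterministic eigenvalues $\pm1$ in the trace, and conjugate the Hankel matrix by a diagonal matrix of signs. For both parities of $n$ and all $t\in\C$, they state that
$$\E\big[e^{it\tr M}\,\big|\,\det M=\pm1\big]=e^{-t^2/2}\det(I\pm\K),\qquad\K=\big(i^{n+j+k}I_{n+j+k}(2t)\big)_{j,k\ge0},$$
where $I_m$ is the modified Bessel function.

Let $|t|\le n/10$. For $m\ge n$ we have $|I_m(2t)|\le|t|^me^{|t|^2/n}/m!$. Summing the entries of $\K$ bounds its trace norm:
$$\|\K\|_{\rm tr}\le C\frac{|t|^n}{n!}e^{|t|^2/n}\le C3^{-n}.$$
The odd terms of the Fredholm expansion cancel when the two signs are averaged. Thus
\begin{equation}\label{fred}
e^{t^2/2}\chi_I(t)-1=\sum_{0\le j<k}(-1)^{n+j+k+1}T_{n+j+k,\,k-j}+O(\|\K\|_{\rm tr}^4),
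\end{equation}
where $T_{m,d}=I_m(2t)^2-I_{m-d}(2t)I_{m+d}(2t)$. Call a term \emph{negligible} if it is $O(\gamma_n|t|^{2n+2}n^{-1}e^{3|t|^2/n})$. The remainder in \eqref{fred} is negligible, being at most $C9^{-n}|t|^{2n+2}e^{2|t|^2/n}/(n!)^2$.

The power series for a product of Bessel functions \cite[10.31.3]{DLMF} gives
$$T_{m,d}=\sum_{r\ge0}\frac{(2m+r+1)_r\,t^{2m+2r}}{r!\,((m+r)!)^2}\left[1-\prod_{l=1}^d\Big(1-\frac{d}{m+r+l}\Big)\right],$$
where $(x)_r$ is the rising factorial. The bracket lies in $[0,d^2/n]$, and without it the series is $I_m(2t)^2$. So $|T_{m,d}|\le d^2I_m(2|t|)^2/n$. The terms of \eqref{fred} with $j+k\ge2$ therefore contribute at most
$$\sum_{l\ge2}\frac{l^3}{n}\,\frac{|t|^{2n+2l}}{((n+l)!)^2}e^{2|t|^2/n}\le C\gamma_n|t|^{2n+2}\,\frac{|t|^2}{n^2}e^{2|t|^2/n},$$
which is negligible. The remaining term is $(-1)^nT_{n+1,1}$, and
$$T_{n+1,1}=\gamma_nt^{2n+2}\sum_{r\ge0}\frac{\theta_rt^{2r}}{r!},\qquad\theta_r=\frac{4^r(n+\frac32)_r}{(2n+3)_r\,(n+3)_r}.$$
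Comparing factor by factor shows that $0\le1-(n/2)^r\theta_r\le3r^2/n$. The series is thus $e^{2t^2/n}+O(n^{-1}e^{3|t|^2/n})$, and \eqref{near} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orth}]
For large $n$ the density $p_A$ exists by \eqref{basic}. Proposition \ref{compare} and \eqref{L1} show that for $B\prec A$,
\begin{equation}\label{denscomp}
\Big\|p_A-p_B+\frac{D_A-D_B}{4}H_4\varphi\Big\|_1\le C\,\frac{D_A-D_B}{n}.
\end{equation}
Taking $B=I$ and adding Proposition \ref{trace} proves (1). The last formula in (2) is an immediate consequence, since $\|H_4\varphi\|_1=8c_*$.

Next let $f=-\frac14D_AH_4\varphi$ and $g=(-1)^n\epsilon_n\pi^{-1/2}e^{-x^2/4}$. Translating $x$ by $\theta/\omega$ shows that for $0\le\theta\le2\pi$,
$$\Big|\,\|f+g\cos(\omega x+\theta)\|_1-\|f+g\cos\omega x\|_1\Big|\le\frac{2\pi}{\omega}\big(\|f'\|_1+\|g'\|_1\big).$$
Averaging over $\theta$ and using (1) gives
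$$d(A)=\Psi(D_A,\epsilon_n)+O\big((D_A+\epsilon_n)/\sqrt n\big).$$
With \eqref{Psi}, this proves (2) for large $n$. For the finitely many remaining $n$, note that $|W|\le n$, so $\P(|Z|>n)\le d(A)\le1$.

For (3), use (1) to write $\varphi-p_B=\frac14D_B(H_4\varphi+\rho)$ with $\|\rho\|_1\le C(1/n+1/C_0)$. Let $\sigma$ be the sign of $\varphi-p_B$. Then $\int\sigma H_4\varphi\ge8c_*-2\|\rho\|_1$, and \eqref{denscomp} gives
$$d(A)-d(B)\ge\frac12\int\sigma\,(p_B-p_A)\ge(D_A-D_B)\Big(c_*-\frac Cn-\frac{C}{C_0}\Big).$$
Now choose $C_0$ and $n_0$ large.

For (4), let $A$ have rank one. Then $D_A=(n-1)/n^2$, so $d(A)=c_*/n+O(n^{-2})$ by (2). Any $B$ of higher rank satisfies $B\prec A$ and $D_B<D_A$. If $D_B\ge C_0\epsilon_n$, then $d(B)<d(A)$ by (3). Otherwise $d(B)=O(\epsilon_n)$, which is less than $d(A)$ for large $n$.
\end{proof}

{\bf Remark:} If an explicit bound for every $n\ge2$ is wanted, the argument of \cite{Me,FR} can be tightened to give $d(A)\le\sqrt2/(n-1)$. For continuous $h:\R\to[0,1]$, let $f$ be the bounded solution of $f'-xf=h-\E h(Z)$. For $x\ge0$ we have
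$$f'(x)=h(x)-(1-\mu)\E h(Z)-\mu\,\E[h(Z)\mid Z>x],\qquad\mu=\frac{x\P(Z>x)}{\varphi(x)}\in[0,1],$$
and symmetrically for $x\le0$. Hence $|f'|\le1$. With $T=\tr((AM)^2)$, condition (1) of Theorem \ref{decay} gives $\E h(W)-\E h(Z)=\E[(T-1)f'(W)]/(n-1)$. The moment computation in \cite[Section 3]{Me} gives $\E T=1$ and $\E T^2=3-6n^3D_A/((n-1)n(n+2))\le3$, and the bound follows.

\section{The Unitary Group}
In this section $M$ is Haar distributed on $\U_n$, and $A$ is a complex matrix with $\tr(AA^*)=n$. We put $D_A=n^{-3}\|AA^*-I\|_{HS}^2$. The law of $\tr(AM)$ is invariant under rotations of $\C$, so all its one-dimensional projections have the same law. We study $W=\sqrt2\Re\tr(AM)$, which has variance one.

\begin{thm}\label{unit}
All the assertions of Theorem \ref{orth} hold for $W=\sqrt2\Re\tr(AM)$, with $D_A$ and $D_B$ replaced by $D_A/2$ and $D_B/2$, with $\epsilon_n$ replaced by
$$\epsilon_n'=\frac{e^2}{\sqrt{2\pi n}\,(n+1)!},$$
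and with the maximum in (4) equal to $c_*/(2n)+O(n^{-2})$.
\end{thm}

\begin{proof}
It suffices to prove the analogues of Propositions \ref{compare} and \ref{trace}. The deduction of the theorem is then unchanged, with $|W|\le\sqrt2n$ for small $n$.

\emph{Decay.} Regard complex $n\times n$ matrices as real $2n\times2n$ matrices, and apply Theorem \ref{decay} to the real form of $A/\sqrt2$. With $Y=AM$, we have
$$V=\frac{A^*-MAM}{\sqrt2\,n},\qquad\Gamma=1-\frac{\Re\tr Y^2}{n}.$$
The field $V$ is tangent to $\U_n$, since $M^*V$ is skew-Hermitian. Extend $K\mapsto X_K$ complex-linearly. Then
$$X_{E_{ql}}m_{kj}=m_{kq}\delta_{jl},\qquad X_{E_{ql}}\overline m_{kj}=-\overline m_{kl}\delta_{jq}.$$
Summing $\E X_{E_{ql}}(m_{pl}f)=0$ over $l$ gives, in Wirtinger derivatives,
\begin{equation}\label{SDU}
n\E[m_{pq}f]=\E[\overline\partial_{pq}f]-\sum_{k,l}\E[m_{pl}m_{kq}\partial_{kl}f].
\end{equation}
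For real $f$, multiply by $a_{qp}$, sum, and take real parts. This gives condition (1) with $\lambda=1$.

Let $K_\alpha$ be an orthonormal basis of the skew-Hermitian matrices; their real forms have squared norm $2$. We have $\sum_\alpha K_\alpha YK_\alpha=-(\tr Y)I$ and $(\Im\tr Y)^2\le\frac n4\|Y-Y^*\|_{HS}^2=n^2\Gamma/2$. Hence
$$\sum_\alpha X_{K_\alpha}^2\Gamma=2n(1-\Gamma)+\frac2n\Re\big[(\tr Y)^2\big]\ge2n-3n\Gamma,$$
which gives condition (2). The variables $\xi_{pq}=\sqrt n\,m_{pq}$ and $\overline\xi_{pq}$ are admissible choices of $\ell_j$, and their real and imaginary parts have bounded moments. So \eqref{basic} holds for monomials in these variables, and \eqref{far} holds for $A=I$.

\emph{Comparison.} Take $A$ diagonal and nonnegative, and put $z=it/\sqrt2$. Then $itW=z\sum_ib_i(\xi_{ii}+\overline\xi_{ii})$. The proof of Lemma \ref{mono}(1) applies with $\sqrt2\Re\xi_{ii}$ as the inserted factors. If $P$ contains no conjugated entries, \eqref{SDU} gives \eqref{rec} with $n$ in place of $n-1$ and $z$ in place of $it$. So Lemma \ref{mono}(2) holds for such $P$, with $z$ in place of $it$.

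Since $\overline M$ is Haar distributed, $\av{\overline\xi_{pp}}=\av{\xi_{pp}}$. Thus $\chi'=i\sqrt2\sum_pb_p\av{\xi_{pp}}=-t\chi+\Sc(1/n)$, as before, and the derivation of \eqref{cross} now yields
$$\av{\xi_{12}\xi_{21}}=\frac{b_1b_2}{n}\big(\tfrac12t^2e^{-t^2/2}+\Sc(1/n)\big).$$
In place of \eqref{rot}, the identity $\E X_{E_{12}}(\xi_{12}e^{itW})=0$ gives
$$\av{\xi_{11}}=z\big(b_1\av{|\xi_{12}|^2}-b_2\av{\xi_{12}\xi_{21}}\big).$$
As $\partial_{y_i}\chi=z\av{\xi_{ii}}/b_i$ and $z^2=-t^2/2$, equation \eqref{schur} is unchanged. Therefore, for $B\prec A$,
\begin{equation}\label{compU}
\chi_A-\chi_B=-(D_A-D_B)\Big(\tfrac18t^4e^{-t^2/2}+\Sc(1/n)\Big).
\end{equation}

\emph{The trace.} The Borodin--Okounkov formula \cite{BO} (see also \cite[Section 1]{CJL}) states that
$$\chi_I(t)=e^{-t^2/2}\det(I-\K^2),\qquad\K=\big(i^{n+1+j+k}I_{n+1+j+k}(\sqrt2t)\big)_{j,k\ge0}.$$
Let $\gamma_n=2^{-n-1}((n+1)!)^{-2}$ and $|t|\le n/10$. As in the orthogonal case,
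$$\|\K\|_{\rm tr}^2\le C\gamma_n|t|^{2n+2}e^{|t|^2/n}\le C9^{-n},$$
and
$$e^{t^2/2}\chi_I(t)-1=\sum_{l\ge1}(-1)^{n+l+1}\,l\,I_{n+l}(\sqrt2t)^2+O(\|\K\|_{\rm tr}^4).$$
The terms with $l\ge2$ sum to $O(\gamma_n|t|^{2n+4}n^{-2}e^{|t|^2/n})$. They and the remainder are negligible in the earlier sense. For $l=1$,
$$I_{n+1}(\sqrt2t)^2=\gamma_nt^{2n+2}\Big(\sum_{r\ge0}\frac{(t^2/2)^r}{r!\,(n+2)_r}\Big)^2=\gamma_nt^{2n+2}\Big(e^{t^2/n}+O\big(n^{-1}e^{3|t|^2/n}\big)\Big),$$
because $0\le1-n^r/(n+2)_r\le2r^2/n$. Lemma \ref{bump} applies with $a=1$ and $\delta_n=\epsilon_n'(1+O(1/n))$.
\end{proof}

The comparison \eqref{compU} also gives a total variation estimate in the plane. Let $Z_\C$ have density $\varphi_\C(z)=\pi^{-1}e^{-|z|^2}$, and let $L_2(u)=1-2u+u^2/2$.

\begin{cor}\label{complex}
Uniformly in $A$, as $n\to\infty$,
$$d_{TV}(\tr(AM),Z_\C)=\big(1+O(n^{-1})\big)c_\C D_A+O\big(d_{TV}(\tr M,Z_\C)\big),$$
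where $c_\C=\frac12\int_0^\infty|L_2(u)|e^{-u}\,du\approx0.310$.
\end{cor}

By \cite{Ir}, the last term is $O(n^{-1/4}/(n+1)!)$.

\begin{proof}
By rotation invariance, $\sqrt2\tr(AM)$ has characteristic function $\chi_A(|\zeta|)$ on $\R^2$. Suppose $f$ is even and $f=\Sc(\alpha)$. Then $f(|\zeta|)$ and its Laplacian $f''+f'/|\zeta|$ have $L^2(\R^2)$ norm $O(\alpha)$. Its inverse Fourier transform $g$ therefore satisfies $\|g\|_1\le C\|(1+|x|^2)g\|_2=O(\alpha)$.

Apply this to the error term in \eqref{compU} with $B=I$. The inverse transform of $\frac18|\zeta|^4e^{-|\zeta|^2/2}$ is $L_2(|x|^2/2)$ times the standard normal density on $\R^2$. After rescaling, the densities of $\tr(AM)$ and $\tr M$ thus differ by $-D_AL_2(|z|^2)\varphi_\C(z)$, up to an $L^1$ error $O(D_A/n)$. The triangle inequality finishes the proof.
\end{proof}

\end{document}
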